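\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\rme}{\mathrm{e}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Ballistic mixing of Langevin dynamics]{Ballistic entropy decay and mixing of Langevin dynamics for repulsive fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider underdamped Langevin dynamics for $N$ identical particles in a periodic box of side $L$. The forces are bounded, repulsive and of short range, and they saturate at high density, as happens when each particle interacts with a bounded number of nearest neighbors. Above a fixed temperature and at every density, we show that the relative entropy of any exchangeable law decays at a rate of order $\min(\gamma,\gamma^{-1}L^{-2})$, where $\gamma$ is the friction. Neither the rate nor the prefactor depends on $N$, and the order is optimal for every $\gamma$. For $\gamma=1/L$, the unlabeled system therefore mixes in total variation in a time of order $L\log N$, whereas any fixed friction requires a time at least of order $L^2$. The potentials are far from convex. The role of convexity is played by a dimension-free rigidity estimate for optimal transport maps which commute with permutations of the particles.
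\end{abstract}

\maketitle

\section{Introduction}

Langevin dynamics is a standard tool for sampling the Gibbs measure of a fluid. The basic quantitative question is how long it has to run from a given configuration, in terms of the friction $\gamma$ and the size of the system. The relevant regime is the thermodynamic limit, where the interaction and the temperature are fixed while the side $L$ of the box and the number of particles $N\asymp L^d$ grow. Overdamped dynamics needs a time of order $L^2$ to move mass across the box. With inertia, mass can travel as sound, and one expects a time of order $L$ to suffice. This gain is observed in simulations~\cite{Jaster,KE} and is one of the reasons for using molecular dynamics.

For fixed $N$, exponential convergence is well understood, both through Lyapunov functions~\cite{Wu,MSH,Talay} and through hypocoercivity~\cite{Villani,DMS}. These methods were extended to singular interactions in~\cite{HM,BGH}, and Camrud, Herzog, Stoltz and Gordina~\cite{CHSG} obtained an $L^2$ rate of order $\min(\gamma,\gamma^{-1})$ in that setting. As they point out, the rate involves a Poincar\'e constant whose dependence on $N$ is not known for realistic interactions. Estimates with a controlled dependence on $N$ mostly concern mean-field systems; see for instance~\cite{GLWZ,GLNW}. In the thermodynamic limit, spectral gaps are known for some reversible dynamics, such as long-range jump dynamics of dilute gases~\cite{BCDP} and the unlabeled Ginibre dynamics~\cite{Suzuki}.

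A second line of work explains the gain from inertia by convexity. If the position marginal has a spectral gap $m$ and the potential satisfies $\nabla^2U\geq-\Lambda$, the method of Cao, Lu and Wang~\cite{CLW} gives an $L^2$ rate of order
\begin{equation}\label{eq:general}
\frac{\gamma m}{\gamma^2+m+\Lambda};
\end{equation}
see~\cite{EL} for manifolds. For convex potentials and $\gamma=\sqrt m$, this is of order $\sqrt m$. Recently, Lu~\cite{Lu} proved the corresponding result in relative entropy, using a corrector built from an optimal transport map. Its extensions~\cite{MW,LL} allow a negative curvature that is controlled by the logarithmic Sobolev or Talagrand constant. In a fluid, however, $m$ is at most of order $L^{-2}$ while $\Lambda$ is of order one, so that~\eqref{eq:general} is $O(L^{-2})$ for every $\gamma$. Moreover, an $L^2$ estimate is not enough to answer the question above. The $L^2$ norm of a law far from equilibrium is exponential in $N$, and this costs a factor $N$ in the mixing time.

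In this paper we determine the order of the entropy decay rate for a class of fluids with short-range repulsive forces. The main example is a smooth repulsive pair potential summed over a fixed number of nearest neighbors of each particle. Above a fixed temperature, for all $N$ and $\gamma$, all large $L$ and every exchangeable initial law $\nu$, we prove that
\[
\Ent(\nu P_t\,|\,\mu)\leq 2\exp\left(-\frac{\gamma t}{10+125\gamma^2L^2}\right)\Ent(\nu\,|\,\mu).
\]
The rate is optimal up to a constant, and the mixing time at $\gamma=1/L$ is exactly of order $L\log N$. To our knowledge, this is the first proof of ballistic mixing from arbitrary starting positions for an interacting fluid in the thermodynamic limit. The result does not cover attractive or singular forces, such as the Lennard--Jones forces of~\cite{CHSG}; see Remark~\ref{rem:scope}.

We use the corrector of~\cite{Lu}. The new ingredient is a replacement for displacement convexity which exploits the fact that the particles are identical. An optimal transport map between exchangeable laws may move every particle by a distance of order $L$. We show that the \emph{relative} displacements of neighboring particles are nevertheless controlled by the Jacobian term in the entropy, with constants that depend only on $d$. Since the energy only sees these relative displacements, its nonconvexity can be absorbed.

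Section~\ref{sec:setting} contains the assumptions and the main results. We prove these results in Sections~\ref{sec:main} and~\ref{sec:scalings}, taking for granted a static estimate, Proposition~\ref{prop:key}. The proof of that estimate is the core of the paper and occupies Section~\ref{sec:aux}.

\section{Mathematical setting and main results}\label{sec:setting}

\subsection{Setting and assumptions}

Let $d\geq1$, $N\geq2$ and $\T=(\R/L\Z)^d$. We assume throughout that $L\geq500$; this value has no significance. We write $|\cdot|$ for the Euclidean norm, $\|x\|=\dist(x,L\Z^d)$ for the distance to the origin in $\T$, and $q_{ij}=q_i-q_j$. The letters $c,C$ denote positive constants which depend only on $d$.

The positions $q_t\in\T^N$ and momenta $p_t\in\R^{dN}$ evolve according to
\begin{equation}\label{eq:sde}
\left\{\begin{aligned}
dq_t&=p_t\,dt,\\
dp_t&=-\nabla U(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma}\,dB_t.
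\end{aligned}\right.
\end{equation}
We denote by $P_t$ the Markov semigroup and by $\mathscr L$ its generator. The invariant measure is $\mu=\pi\otimes\mathcal N(0,I)$, where $\pi(dq)=Z^{-1}\rme^{-U(q)}dq$. A function or a measure is called \emph{symmetric} if it is invariant under permutations of the particles.

The energy is built from a repulsive pair potential of unit range.

\begin{Assumption}\label{ass:V}
The function $V\in C^\infty(\R^d)$ has the form $V(x)=v(|x|)$, where $v$ is nonincreasing and vanishes on $[1,\infty)$. Moreover $|V|$, $|\nabla V|$ and the operator norm of $\nabla^2V$ are at most $1$.
\end{Assumption}

We regard $V$ as a function on $\T$. Let $\mathscr A$ be the convex set of symmetric $N\times N$ matrices with nonnegative entries, zero diagonal and row sums at most $1$. The next assumption says that $U$ is a maximum of pair energies in which the total coupling of each particle is at most $\beta$. The parameter $\beta$ plays the role of an inverse temperature.

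\begin{Assumption}\label{ass:U}
The function $U:\T^N\to\R$ is symmetric, and there is $\beta\in(0,1]$ with the following property. For every $q\in\T^N$ there exists $a(q)\in\mathscr A$ such that
\begin{equation}\label{eq:support}
\forall q'\in\T^N,\qquad U(q')-U(q)\geq\beta\sum_{i<j}a_{ij}(q)\left[V(q'_{ij})-V(q_{ij})\right].
\end{equation}
\end{Assumption}

Applying~\eqref{eq:support} in both directions shows that $U$ is Lipschitz, that it is invariant under common translations of the particles, and that
\begin{equation}\label{eq:osc}
|U(q')-U(q)|\leq\beta\leq1\quad\text{if $q$ and $q'$ differ in only one particle.}
\end{equation}
At every point where $U$ is differentiable,
\begin{equation}\label{eq:force}
\nabla_{q_i}U(q)=\beta\sum_j a_{ij}(q)\nabla V(q_{ij}).
\end{equation}
We set $\nabla U=0$ on the remaining null set. The force is bounded, so that~\eqref{eq:sde} has a unique weak solution by Girsanov's theorem.

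\begin{Remark}\label{rem:example}
Fix an integer $n<N$ and $b>0$. Let $r_{i,k}(q)$ be the distance from $q_i$ to its $k$th nearest neighbor, and set
\begin{equation}\label{eq:knn}
U(q)=b\sum_{i=1}^N\sum_{k=1}^n v(r_{i,k}(q))=b\sum_{i=1}^N\ \max_{|A|\leq n,\ i\notin A}\ \sum_{j\in A}V(q_{ij}).
\end{equation}
This is a pair potential evaluated with neighbor lists of length $n$; Gibbs measures of this type are studied in~\cite{BBD,DDG}. Assumption~\ref{ass:U} holds with $\beta=Cnb$, provided this is at most $1$.

To see this, suppose first that all distances are distinct, and keep in the list of $i$ only neighbors at distance less than $1$. Cover $\R^d$ by $C$ cones with apex $q_j$ and angular diameter less than $\pi/3$. In each cone, only the $n$ particles closest to $q_j$ can have $j$ in their list. Hence $j$ appears in at most $Cn$ lists, and freezing the lists at $q$ gives~\eqref{eq:support}. Ties are handled by compactness of $\mathscr A$.

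For $d\geq2$, an isolated pair at a distance where $v'<0$ produces a negative eigenvalue of $\nabla^2U$ which depends on neither $N$ nor $L$. There is also no upper bound on $\nabla^2U$, because the forces jump when a list changes.
\end{Remark}

\subsection{Statement of the results}

We write $\Ent(\nu\,|\,\mu)=\int\log(d\nu/d\mu)\,d\nu$ for the relative entropy and $W_2$ for the quadratic Wasserstein distance on $\T^N$. We also set
\begin{equation}\label{eq:lambda}
\lambda=\frac{\gamma}{10+125\gamma^2L^2}.
\end{equation}

\subsubsection*{Exponential decay of the entropy.}

\begin{Theorem}\label{thm:entropy}
There exists $\beta_0>0$, depending only on $d$, such that the following holds under Assumptions~\ref{ass:V} and~\ref{ass:U} with $\beta\leq\beta_0$, for all $N$, $L$ and $\gamma>0$.
\begin{itemize}
\item[(i)] For every symmetric probability measure $\nu$ on $\T^N\times\R^{dN}$,
\begin{equation}\label{eq:main}
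\forall t\geq0,\qquad\Ent(\nu P_t\,|\,\mu)\leq2\rme^{-\lambda t}\Ent(\nu\,|\,\mu).
\end{equation}
\item[(ii)] If~\eqref{eq:main} holds for all symmetric $\nu$ with some $\lambda'$ in place of $\lambda$, then $\lambda'\leq C\lambda$.
\end{itemize}
\end{Theorem}

No relation between $N$ and $L$ is required, so the density is arbitrary. Linearizing~\eqref{eq:main} at $\mu$ and taking adjoints also gives $\|P_t\phi\|_{L^2(\mu)}^2\leq2\rme^{-\lambda t}\|\phi\|^2_{L^2(\mu)}$ for symmetric $\phi$ with mean zero.

\subsubsection*{Mixing times.}
For $x=(q,p)$, let $\nu_x$ be the average of the Dirac masses at the $N!$ relabelings of $x$. Then $\|\nu_xP_t-\mu\|_{\mathrm{TV}}$ is the supremum of $|P_t(x,A)-\mu(A)|$ over symmetric events $A$. In other words, it is the distance to equilibrium of the unlabeled system. Let $t_{\mathrm{mix}}$ be the first time at which this distance is at most $1/4$ for all $q\in\T^N$ and all $p$ with $|p|^2\leq dN$.

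\begin{Theorem}\label{thm:mixing}
Under the assumptions of Theorem~\ref{thm:entropy}:
\begin{itemize}
\item[(i)] For all $x=(q,p)$ and $t\geq0$,
\[
\|\nu_xP_t-\mu\|_{\mathrm{TV}}^2\leq C\left(|p|^2+N\gamma^{-2}+N\log(2+\gamma L)\right)\rme^{-\lambda t}.
\]
\item[(ii)] If $L\leq N$ and $N^{-1}\leq\gamma\leq N$, then
\[
c\left(\gamma^{-1}\log N+\gamma L^2\right)\leq t_{\mathrm{mix}}\leq C\left(\gamma^{-1}+\gamma L^2\right)\log N.
\]
In particular, $cL\log N\leq t_{\mathrm{mix}}\leq CL\log N$ for $\gamma=1/L$.
\end{itemize}
\end{Theorem}

At fixed density in three dimensions, the friction $1/L$ thus gives a mixing time of order $N^{1/3}\log N$, while a fixed friction gives at least order $N^{2/3}$.

\subsubsection*{Functional inequalities.}
The proof does not take any functional inequality for $\pi$ as an input. It yields the following ones.

\begin{Theorem}\label{thm:static}
Under the assumptions of Theorem~\ref{thm:entropy}, every symmetric probability measure $\rho=h\pi$ satisfies $W_2^2(\rho,\pi)\leq12L^2\Ent(\rho\,|\,\pi)$. If $h$ is smooth and positive, then also
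\[
\Ent(\rho\,|\,\pi)\leq48L^2\int|\nabla\log h|^2\,d\rho.
\]
\end{Theorem}

\begin{Remark}\label{rem:scope}
Besides high temperature, our argument needs the interaction to be bounded, repulsive and saturating. Boundedness gives~\eqref{eq:osc}. Repulsion gives a sign to the only term that we cannot estimate, in~\eqref{eq:sign}. Saturation, meaning the bound on the row sums of $a(q)$, prevents dense clusters from being strongly coupled. We do not know whether Theorem~\ref{thm:entropy} holds for the dilute Lennard--Jones gas, or for~\eqref{eq:knn} with $n=N-1$ and $b$ fixed.
\end{Remark}

\section{Proof of the entropy decay}\label{sec:main}

\subsection{Idea of the proof}

The entropy is dissipated only through the momenta. To transfer the dissipation to the positions, Lu~\cite{Lu} adds to it a multiple of $\frac{d}{dt}W_2^2(\rho_t,\pi)$, where $\rho_t$ is the law of $q_t$. Let $(y,y+\xi)$ be an optimal coupling of $\pi$ and $\rho_t$, and set
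\[
R(q',q)=U(q')-U(q)-\nabla U(q)\cdot(q'-q).
\]
The method works if $\E R(y,y+\xi)\geq-\frac12\Ent(\rho_t\,|\,\pi)$, which is automatic when $U$ is convex. In our setting, the direct bound $R\geq-C\beta|\xi|^2$ misses this by a factor $L^2$.

By~\eqref{eq:support}, however, only the differences $\xi_i-\xi_j$ of interacting particles matter. Two kinds of pairs occur. If $i$ and $j$ are close in $y$, we use that $\xi_i-\xi_j$ is odd under the exchange of $y_i$ and $y_j$. It therefore obeys a Poincar\'e inequality at scale $1$ rather than at scale $L$. If $i$ and $j$ are far apart in $y$ but close in $y+\xi$, then the convex transport potential is nearly flat along a long segment, which forces its Hessian to degenerate. In both cases the error is charged to the Jacobian term in the entropy. The delicate point is that each particle may be charged only a bounded amount, although $y$ can contain arbitrarily dense clusters and arbitrarily large holes.

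\subsection{Proof of Theorem~\ref{thm:entropy}(i) and Theorem~\ref{thm:static}}

We use the following result of Cordero-Erausquin~\cite{CE99}, which rests on Caffarelli's regularity theory. If $\pi$ and $\rho$ have smooth positive densities on a flat torus, the optimal map from $\pi$ to $\rho$ is unique and is a smooth diffeomorphism. It lifts to $S=\nabla\psi$, where $\nabla^2\psi>0$ and $\psi(y)-|y|^2/2$ is periodic, and $W_2^2(\rho,\pi)=\int|S(y)-y|^2d\pi$. We put
\[
T=S^{-1},\qquad\zeta(q)=q-T(q).
\]

\begin{Proposition}\label{prop:key}
There exists $\beta_0>0$, depending only on $d$, with the following property. Suppose that Assumptions~\ref{ass:V} and~\ref{ass:U} hold with $\beta\leq\beta_0$, that $U$ is smooth, and that $\rho$ is symmetric with a smooth positive density. Then
\begin{itemize}
\item[(i)] $\displaystyle\int|\zeta|^2\,d\rho\leq12L^2\Ent(\rho\,|\,\pi)$;
\item[(ii)] $\displaystyle\int\left(\log\det\nabla T+\nabla U\cdot\zeta\right)d\rho\geq\frac12\Ent(\rho\,|\,\pi)$.
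\end{itemize}
\end{Proposition}

The smoothness of $U$ is removed by means of the next lemma.

\begin{Lemma}\label{lem:smooth}
If $U$ satisfies Assumption~\ref{ass:U}, there are smooth functions $U^n$ satisfying it with the same $\beta$, such that $U^n\to U$ uniformly and $\nabla U^n\to\nabla U$ almost everywhere.
\end{Lemma}

\begin{proof}
For each $q$, inequality~\eqref{eq:support} provides a smooth minorant of $U$ which touches $U$ at $q$. Let $(U_k)$ consist of these minorants for $q$ in a finite set, together with their images under permutations. Consider $\tau\log\sum_k\exp(U_k/\tau)$. This function is smooth and symmetric. It satisfies~\eqref{eq:support}, since it is a convex function of $(U_k)$ whose gradient is a probability vector, and $\mathscr A$ is convex. It converges uniformly to $U$ when the finite set becomes dense and $\tau\to0$ fast enough.

By~\eqref{eq:support}, these approximations satisfy $U^n(q+h)-U^n(q)\geq\nabla U^n(q)\cdot h-C|h|^2$. Thus, where $U$ is differentiable, every limit point of the bounded sequence $\nabla U^n(q)$ equals $\nabla U(q)$.
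\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}(i)]
Steps 1 and 2 follow~\cite{Lu}, with Proposition~\ref{prop:key} in place of convexity. In these steps we assume that $U$ is smooth and that $\nu=f\mu$, where $f$ is symmetric, smooth, positive and constant outside a compact set. The density $f_t$ of $\nu P_t$ with respect to $\mu$ is then symmetric and smooth, and it lies between $\inf f$ and $\sup f$. Its spatial derivatives are bounded on bounded time intervals, because the drift in~\eqref{eq:sde} has bounded derivatives. This justifies the computations below.

Let $\rho_t$ be the law of $q_t$, identified with its density. Let $m_t(q)$ and $\Sigma_t(q)$ be the mean and covariance of $p_t$ given $q_t=q$. Split the entropy as
\[
H(t)=\Ent(\nu P_t\,|\,\mu)=H_q(t)+H_p(t),\qquad H_q(t)=\Ent(\rho_t\,|\,\pi).
\]
Here $H_p$ is the average entropy of the conditional law of $p_t$ relative to $\mathcal N(0,I)$. The Gaussian logarithmic Sobolev inequality gives
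\begin{equation}\label{eq:diss}
H'=-\gamma\int\frac{|\nabla_pf_t|^2}{f_t}\,d\mu\leq-2\gamma H_p.
\end{equation}
Since Gaussian laws maximize the differential entropy for a given covariance,
\begin{equation}\label{eq:gauss}
\int\left(|m|^2+\tr\Sigma-dN-\log\det\Sigma\right)d\rho_t\leq2H_p.
\end{equation}

\emph{Step 1: the corrector.} Let $T_t$ and $\zeta_t$ be associated with $\rho_t$, and define
\[
\mathscr W(t)=\tfrac12W_2^2(\rho_t,\pi),\qquad\mathscr C(t)=\int m_t\cdot\zeta_t\,d\rho_t.
\]
By~\eqref{eq:gauss} and Proposition~\ref{prop:key}(i),
\begin{equation}\label{eq:size}
|\mathscr C|\leq5L\sqrt{H_pH_q}.
\end{equation}
With $\alpha=\partial_tm+(m\cdot\nabla)m$, the equations for the first two moments in $p$ read
\[
\partial_t\rho+\dv(\rho m)=0,\qquad\rho\alpha=-\dv(\rho\Sigma)-\rho\nabla U-\gamma\rho m.
\]
The flow $X_s$ of $m_{t+s}$ maps $\rho_t$ to $\rho_{t+s}$, and $X_s(q)=q+sm_t+\frac{s^2}2\alpha_t+O(|s|^3)$. Using $(X_s,T_t)$ as a coupling, we get, locally uniformly in $t>0$,
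\begin{equation}\label{eq:taylor}
\mathscr W(t+s)\leq\mathscr W(t)+s\,\mathscr C(t)+\frac{s^2}2\int\left(|m|^2+\zeta\cdot\alpha\right)d\rho_t+O(|s|^3).
\end{equation}
After an integration by parts, the last integral equals
\[
\int\left(|m|^2+\tr\Sigma-\tr(\Sigma\nabla T)-\nabla U\cdot\zeta\right)d\rho_t-\gamma\mathscr C.
\]
The matrices $\Sigma$ and $\nabla T$ are positive definite, so $\tr(\Sigma\nabla T)\geq dN+\log\det\Sigma+\log\det\nabla T$. By~\eqref{eq:gauss} and Proposition~\ref{prop:key}(ii), the integral in~\eqref{eq:taylor} is therefore at most $2H_p-\frac12H_q-\gamma\mathscr C$.

Inequality~\eqref{eq:taylor} holds for both signs of $s$. It shows that $\mathscr W$ is locally Lipschitz and that $\mathscr W'=\mathscr C$ almost everywhere. Adding the inequalities for $s$ and $-s$, dividing by $s^2$ and letting $s\to0$, we obtain in the sense of distributions
\begin{equation}\label{eq:corr}
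\mathscr C'\leq2H_p-\tfrac12H_q-\gamma\mathscr C\leq(2+25\gamma^2L^2)H_p-\tfrac14H_q,
\end{equation}
where the second inequality follows from~\eqref{eq:size}.

\emph{Step 2: the modified entropy.} Let $\varepsilon=\gamma/(2+25\gamma^2L^2)=5\lambda$. Since $5\varepsilon L\leq1/2$, the bound~\eqref{eq:size} gives $|\varepsilon\mathscr C|\leq H/4$. By~\eqref{eq:diss} and~\eqref{eq:corr},
\[
(H+\varepsilon\mathscr C)'\leq-\gamma H_p-\frac\varepsilon4H_q\leq-\frac\varepsilon4H\leq-\lambda(H+\varepsilon\mathscr C).
\]
Hence $H(t)\leq\frac53\rme^{-\lambda(t-s)}H(s)$ for almost all $s<t$. As $H$ is continuous, \eqref{eq:main} follows.

\emph{Step 3: approximation.} For general $U$, take $U^n$ from Lemma~\ref{lem:smooth}, with invariant measure $\mu^n$ and semigroup $P^n_t$. Let $\nu^n$ be proportional to $f\mu^n$. By Girsanov's theorem,
\[
\Ent(\nu^nP^n_t\,|\,\nu^nP_t)\leq\frac1{4\gamma}\int_0^t\!\!\int|\nabla U^n-\nabla U|^2\,d(\nu^nP^n_s)\,ds.
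\]
The right side tends to zero, because $\nu^nP_s^n\leq(\sup f/\inf f)\mu^n$. Thus $\nu^nP^n_t\to\nu P_t$ and $\mu^n\to\mu$ in total variation. The initial entropies converge, so~\eqref{eq:main} passes to the limit by lower semicontinuity.

Finally, by truncation and mollification, any symmetric $\nu$ with finite entropy is a limit in total variation of laws $f\mu$ as above, with convergence of the entropies. Lower semicontinuity concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
By the same approximations, we may assume that $U$ and $h$ are smooth and that $h>0$. The first inequality is Proposition~\ref{prop:key}(i). For the second, integrate by parts and use $\tr(\nabla T-I)\geq\log\det\nabla T$:
\[
\int\nabla\log h\cdot\zeta\,d\rho=\int\left(\tr(\nabla T-I)+\nabla U\cdot\zeta\right)d\rho\geq\tfrac12\Ent(\rho\,|\,\pi).
\]
We conclude by the Cauchy--Schwarz inequality and Proposition~\ref{prop:key}(i).
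\end{proof}

\section{Mixing times and optimality of the scalings}\label{sec:scalings}

By~\eqref{eq:osc}, the oscillation of $U$ is at most $N$. The Lebesgue density of $\mu$ therefore satisfies
\begin{equation}\label{eq:mulower}
\mu(q,p)\geq(CL)^{-dN}\rme^{-|p|^2/2}.
\end{equation}

\subsection{Deterministic initial conditions}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}(i)]
Let $g$ be the law of~\eqref{eq:sde} at time $1/\gamma$, started from $x$, and let $g^0$ be the same law for $U=0$. Since $|\nabla U|^2\leq N$, Girsanov's theorem gives $\Ent(g\,|\,g^0)\leq N/(4\gamma^2)$. Duhamel's formula gives
\[
\E_x|p_{1/\gamma}|^2\leq C(|p|^2+N\gamma^{-2}+N).
\]
Under $g^0$, before reduction modulo $L$, the $dN$ scalar coordinate pairs of $(\gamma q,p)$ are independent Gaussian vectors with a universal nondegenerate covariance. Hence the density of $g^0$ is at most $[C(\gamma+L^{-1})]^{dN}$. With~\eqref{eq:mulower}, this yields
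\[
\Ent(g\,|\,\mu)=\Ent(g\,|\,g^0)+\int\log\frac{dg^0}{d\mu}\,dg\leq C\left(|p|^2+N\gamma^{-2}+N\log(2+\gamma L)\right).
\]
By convexity of the entropy, the same bound holds for $\nu_xP_{1/\gamma}$. Since $\lambda\leq\gamma$, the claim for $t\geq1/\gamma$ follows from Theorem~\ref{thm:entropy}(i) and Pinsker's inequality. For $t<1/\gamma$ it is trivial once $C$ is large.
\end{proof}

\subsection{Two slow observables}

\begin{proof}[Proof of Theorems~\ref{thm:entropy}(ii) and~\ref{thm:mixing}(ii)]
The upper bound on $t_{\mathrm{mix}}$ follows from Theorem~\ref{thm:mixing}(i). For the other bounds, let $z_i$ and $u_i$ denote the first coordinates of $q_i$ and $p_i$.

\emph{Total momentum.} The forces~\eqref{eq:force} sum to zero, so $\sum_iu_i$ is an Ornstein--Uhlenbeck process. Suppose that initially $p_i=(1,0,\dots,0)$ for all $i$. Then $\sum_iu_i$ has mean $N\rme^{-\gamma t}$ and variance at most $N$ at time $t$, whereas under $\mu$ it has mean $0$ and variance $N$. By Chebyshev's inequality, the total variation distance is at least $1/2$ as long as $N\rme^{-\gamma t}\geq4\sqrt N$. Thus $t_{\mathrm{mix}}\geq c\gamma^{-1}\log N$ when $N\geq500$.

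Similarly, let $\nu$ be obtained from $\mu$ by adding $1$ to each $u_i$. Then $\Ent(\nu\,|\,\mu)=N/2$, while $\Ent(\nu P_t\,|\,\mu)\geq|\E p_t|^2/2\geq N\rme^{-2\gamma t}/2$. Hence $\lambda'\leq2\gamma$. These two bounds suffice when $\gamma L$ is bounded, so we assume from now on that $\gamma L\geq C_1$, with $C_1$ large.

\emph{A density wave.} Let $\nu$ be the uniform law on the set where $|z_i|\leq L/100$ and $p_i\in[-1,1]^d$ for all $i$. By~\eqref{eq:mulower}, $\Ent(\nu\,|\,\mu)\leq CN$. The entropy is nonincreasing, so the entropy inequality gives $\E|p_t|^2\leq CN$ for all $t$. With $k=2\pi/L$, set
\[
G_0=\sum_i\cos(kz_i),\qquad G=G_0-\frac k\gamma\sum_iu_i\sin(kz_i).
\]
Using~\eqref{eq:force}, we find
\[
\mathscr LG=-\frac{k^2}\gamma\sum_iu_i^2\cos(kz_i)+\frac{k\beta}\gamma\sum_{i<j}a_{ij}\,\partial_1V(q_{ij})\left[\sin(kz_i)-\sin(kz_j)\right].
\]
Only pairs at distance at most $1$ contribute, so $|\mathscr LG|\leq k^2\gamma^{-1}(|p|^2+N)$. Consequently
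\[
\E G_0(q_t)\geq N\left(\cos\frac{\pi}{50}-\frac C{\gamma L}-\frac{Ct}{\gamma L^2}\right)\geq0.99N\qquad\text{for }t\leq t_*=c_1\gamma L^2,
\]
if $C_1$ is large and $c_1$ is small.

Up to time $t_*$, the event $\{G_0>0\}$ thus has probability at least $0.99$. Its $\pi$-probability is at most $1/2$, because translating all $z_i$ by $L/2$ preserves $\pi$ and changes the sign of $G_0$. Since $\nu$ is a mixture of laws $\nu_x$ with $|p|^2\leq dN$, we get $t_{\mathrm{mix}}\geq t_*$.

Moreover, $G_0$ is $k\sqrt N$-Lipschitz and has $\pi$-mean zero, so $W_2^2(\rho_{t_*},\pi)\geq cL^2N$. Theorem~\ref{thm:static} then gives $\Ent(\nu P_{t_*}|\,\mu)\geq cN\geq c\Ent(\nu\,|\,\mu)$. Hence $\lambda'\leq C/(\gamma L^2)$.
\end{proof}

\section{Rigidity estimates and the proof of Proposition~\ref{prop:key}}\label{sec:aux}

In this section, $U$ is smooth, $\rho$ is as in Proposition~\ref{prop:key}, and $S=\nabla\psi$ is the optimal map from $\pi$ to $\rho$. Until Section~\ref{sec:end}, we use only two facts about $\pi$: it is symmetric, and by~\eqref{eq:osc} its density changes by at most a factor $\rme$ when one particle is moved.

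\subsection{The Jacobian deficit}

Write $S(y)=y+\xi(y)$ and $M=\nabla^2\psi$. Both $\xi$ and $M$ are periodic. We denote by $S_i,\xi_i\in\R^d$ the components belonging to particle $i$, and put $S_{ij}=S_i-S_j$ and $\xi_{ij}=\xi_i-\xi_j$.

By uniqueness, $S$ commutes with permutations of the particles. Monotonicity of $S$, applied to $y$ and to the configuration in which $y_i$ and $y_j$ are exchanged, gives
\begin{equation}\label{eq:mono}
\forall y\in\R^{dN},\qquad S_{ij}(y)\cdot y_{ij}\geq0.
\end{equation}
This holds for every lift to $\R^{dN}$ of a configuration in $\T^N$. Adding an element of $L\Z^d$ to $y_j$ adds the same element to $S_j$ and leaves the other components unchanged.

Let $\theta(s)=s-1-\log s$, which is convex and nonnegative. Let $\kappa_i(y)\geq0$ be the trace of the $i$th diagonal $d\times d$ block of the matrix $\theta(M(y))$. The \emph{Jacobian deficit} is
\[
J=\int\tr\theta(M)\,d\pi=\sum_i\int\kappa_i\,d\pi.
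\]
This is the usual remainder in transport proofs of entropy inequalities. Combining it with a Poincar\'e-type inequality is an idea found in~\cite{Klartag,CE17}, and Lemma~\ref{lem:global} below is close to the argument of~\cite{Klartag}.

If a unit vector $u$ involves only the particles $i$ and $j$, then Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\theta(u\cdot Mu)\leq u\cdot\theta(M)u\leq\kappa_i+\kappa_j.
\end{equation}
If $u$ involves only particle $i$, the same holds with $\kappa_i$ on the right.

\begin{Lemma}\label{lem:global}
Each scalar coordinate of $\xi$ is bounded by $L$, and $\int|\xi|^2d\pi\leq6L^2J$.
\end{Lemma}

\begin{proof}
Fix a scalar coordinate $k\leq dN$ and a circle of $\T^N$ in this direction. The component $\xi^k$ is the derivative of a periodic function, so it vanishes somewhere on the circle. Its own derivative $M_{kk}-1$ has mean zero there. Hence
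\[
\sup|\xi^k|\leq\int_0^L(1-M_{kk})_+\leq L.
\]
Since $(1-s)_+^2\leq2\theta(s)$, the Cauchy--Schwarz inequality and~\eqref{eq:jensen} give
\[
\int_0^L|\xi^k|^2\leq2L^2\int_0^L\theta(M)_{kk}.
\]
The density of $\pi$ varies by at most a factor $\rme$ along the circle. It remains to integrate over the other coordinates and to sum over $k$.
\end{proof}

\subsection{Pairs which are close before transport}

Let $\Phi(s)=\sqrt{1+s^2}-1$ for $s\geq0$. This function is convex and comparable to $\min(s,s^2)$, and $\Phi(2s)\leq4\Phi(s)$. We also have $\Phi(|s-1|)\leq C\theta(s)$ for $s>0$. Put $R_0=200$ and
\[
\mathscr N(y)=\max_{a\in\mathscr A}\sum_{i<j}a_{ij}\,\Phi(|\xi_{ij}(y)|)\,\mathbf 1_{\{\|y_{ij}\|\leq R_0\}}.
\]
We fix a partition of $\T$ into congruent cubes of diameter between $1/2$ and $1$, which we call \emph{cells}.

\begin{Lemma}\label{lem:near}
We have $\int\mathscr N\,d\pi\leq CJ$.
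\end{Lemma}

\begin{proof}
Consider the cubes $B$ of side $2R_0+2$ which are concentric with a cell. They have bounded overlap, and any two points at distance at most $R_0$ lie in one of them. Let $n_B$ be the number of particles in $B$. Averaging the inequality $\Phi(|\xi_{ij}|)\leq2\Phi(|\xi_{il}|)+2\Phi(|\xi_{jl}|)$ over the particles $l$ in $B$, and using the bound on the row sums of $a$, we get
\[
\mathscr N\leq\sum_B\frac2{n_B}\sum_{i\neq l}\mathbf 1_{\{y_i,y_l\in B\}}\Phi(|\xi_{il}|),
\]
where empty cubes are omitted.

Fix $B$, $i$, $l$ and the positions of all other particles. As a function of $(y_i,y_l)\in B\times B$, the vector $\xi_{il}$ changes sign when the two variables are exchanged. It thus has Lebesgue mean zero. Any smooth function $g$ with mean zero on the cube $B\times B$ satisfies
\[
\int\Phi(|g|)\leq\frac1{|B|^2}\iint\Phi(|g(z)-g(z')|)\,dz\,dz'\leq C\int\Phi(|\nabla g|),
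\]
by Jensen's inequality and integration along segments.

For $g=\xi_{il}$, the gradient is controlled by the operator norm of the $2d\times2d$ block of $M-I$ belonging to $i$ and $l$. Applying~\eqref{eq:jensen} to the eigenvectors of this block gives $\Phi(|\nabla g|)\leq C(\kappa_i+\kappa_l)$. On $B\times B$, the number $n_B$ is constant and the density of $\pi$ varies by at most a factor $\rme^2$. Therefore
\[
\int\mathscr N\,d\pi\leq C\int\sum_B\frac1{n_B}\sum_{i\neq l}\mathbf 1_{\{y_i,y_l\in B\}}(\kappa_i+\kappa_l)\,d\pi\leq C\int\sum_B\sum_i\mathbf 1_{\{y_i\in B\}}\kappa_i\,d\pi\leq CJ.\qedhere
\]
\end{proof}

\subsection{Pairs which are brought together by transport}

We now count the pairs which are far apart in $y$ and interact in $S(y)$, that is, we estimate
\[
\mathscr F(y)=\max_{a\in\mathscr A}\sum_{i<j}a_{ij}\,\mathbf 1_{\{\|y_{ij}\|>R_0,\ \|S_{ij}(y)\|\leq1\}}.
\]
To do so, we will move the two particles of such a pair towards each other. This requires some control on how the images of all the particles react.

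For $h\in\R^d$, let $h^{(i)}\in\R^{dN}$ be the vector whose only nonzero component is $h$, at particle $i$. Set
\[
D(y',y)=\psi(y')-\psi(y)-S(y)\cdot(y'-y)\geq0,\qquad\omega_i(y,r)=\max_{|h|\leq r}D(y+h^{(i)},y).
\]
The functions $\omega_i$ are periodic in $y$. Since $\psi$ lies above its tangent plane at $y'$,
\[
D(y+h^{(i)},y)\geq(S_i(y')-S_i(y))\cdot h-D(y,y').
\]
Optimizing in $h$ gives
\begin{equation}\label{eq:stab}
r\,|S_i(y')-S_i(y)|\leq\omega_i(y,r)+D(y,y').
\end{equation}

Given $y$, choose by a fixed rule a maximal matching in the graph of pairs with $\|y_{ij}\|\leq R_0$ and $|\xi_{ij}|\geq1$. Call a particle $i$ \emph{exceptional} if it is covered by this matching or if $\omega_i(y,2)>12d$. Otherwise call it \emph{regular}. By maximality,
\begin{equation}\label{eq:regular}
|\xi_{il}|<1\quad\text{if $i$ and $l$ are regular and }\|y_{il}\|\leq R_0.
\end{equation}

\begin{Lemma}\label{lem:exc}
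The number $\mathscr E(y)$ of exceptional particles satisfies $\int\mathscr E\,d\pi\leq CJ$.
\end{Lemma}

\begin{proof}
The adjacency matrix of a matching belongs to $\mathscr A$. So the matching covers at most $2\mathscr N/\Phi(1)$ particles, and Lemma~\ref{lem:near} applies.

Next, the ball of radius $2$ is contained in the convex hull of the $2d$ vectors $h$ of length $2\sqrt d$ along the coordinate axes. For such $h$, Taylor's formula, \eqref{eq:jensen} and the inequality $s\leq2+2\theta(s)$ give
\[
D(y+h^{(i)},y)\leq4d+8d\int_0^1\kappa_i(y+sh^{(i)})\,ds.
\]
If $\omega_i(y,2)>12d$, then by convexity the last integral exceeds $1$ for one of these vectors. By Markov's inequality and~\eqref{eq:osc}, this event has $\pi$-probability at most $2d\rme\int\kappa_i\,d\pi$. We conclude by summing over $i$.
\end{proof}

\begin{Lemma}\label{lem:far}
We have $\int\mathscr F\,d\pi\leq CJ$.
\end{Lemma}

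\begin{proof}
Let $K=12d+90$. For two cells, write $Q'\sim Q$ if $\dist(Q,Q')\leq3K$. The words regular and exceptional always refer to the configuration $y$.

\emph{Step 1: reduction to matchings.} For a cell $Q$, let $\mathcal G_Q$ be the set of regular particles $i$ with $\dist(S_i(y),Q)\leq1$. Choose a matching of maximum size among the pairs in $\mathcal G_Q$ with $\|y_{ij}\|>R_0$, and let $k_Q=k_Q(y)$ be its size. A pair counted in $\mathscr F$ either contains an exceptional particle, or lies in some $\mathcal G_Q$ and meets its matching. Hence
\begin{equation}\label{eq:cover}
\mathscr F\leq\mathscr E+2\sum_Qk_Q.
\end{equation}

Let $\mathcal P_Q(y)$ be the set of ordered pairs in $\mathcal G_Q$ with $\|y_{ij}\|>100$. Every matched particle is at distance more than $100$ from at least one member of each matched pair. Thus
\begin{equation}\label{eq:many}
|\mathcal P_Q|\geq k_Q^2.
\end{equation}

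Let $b_Q$ be the number of exceptional particles $l$ such that either $\dist(S_l(y),Q)\leq3K$, or $\|y_{il}\|\leq21$ for some $i\in\mathcal G_Q$. By~\eqref{eq:regular}, the regular particles within distance $21$ of a given $y_l$ have images within distance $43$ of each other. So each $l$ is counted for at most $C$ cells. Setting $B_Q=b_Q+\sum_{Q'\sim Q}k_{Q'}$, we obtain
\begin{equation}\label{eq:B}
\sum_QB_Q\leq C\mathscr E+C\sum_Qk_Q.
\end{equation}

\emph{Step 2: weights.} The unmatched members of a set $\mathcal G_{Q'}$ have mutual distances at most $R_0$ in $y$. Hence there is an integer $K'$, depending only on $d$, such that for every $y$ and $Q$, the unmatched members of all the sets $\mathcal G_{Q'}$ with $Q'\sim Q$ occupy at most $K'$ cells in $y$.

For an arbitrary configuration $y'$, define
\[
\mathcal Z_Q(y')=\left\{l:\ \omega_l(y',1)\leq K,\ \dist(S_l(y'),Q)\leq K\right\}.
\]
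Let $N_Q(y')$ be the least number of particles that must be removed from $\mathcal Z_Q(y')$ so that the remaining positions $y'_l$ occupy at most $K'$ cells. Let $n_i(y')$ be the number of particles of $y'$ in the cell containing $y'_i$. Put
\[
w^Q_{ij}=\frac{\mathbf 1_{\{i,j\in\mathcal Z_Q\}}}{n_i+n_j+N_Q},\qquad F^Q_{ij}=w^Q_{ij}\,(\kappa_i+\kappa_j),
\]
viewed as functions of $y'$. In the sum $\sum_jw^Q_{ij}$, each of the $K'$ cells contributes at most $1$, thanks to the term $n_j$. The removed particles together also contribute at most $1$. Moreover, each particle belongs to at most $C$ of the sets $\mathcal Z_Q$. Therefore
\begin{equation}\label{eq:budget}
\sum_Q\sum_{i\neq j}\int F^Q_{ij}\,d\pi\leq CJ.
\end{equation}

\emph{Step 3: moving a pair.} Fix $y$, a cell $Q$ with $k_Q\geq1$, and $(i,j)\in\mathcal P_Q(y)$. Lift the positions so that $|S_{ij}(y)|\leq3$. This determines the vector $y_j-y_i=re$, where $r>100$ and $|e|=1$. For $0\leq t\leq40$, set
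\[
u=e^{(i)}-e^{(j)},\qquad y^t=y+tu,\qquad g(t)=e\cdot\left(S_j(y^t)-S_i(y^t)\right).
\]
Then $g(0)\leq3$ and $g'(t)=-u\cdot M(y^t)u$, while $g\geq0$ by~\eqref{eq:mono}. It follows that
\begin{equation}\label{eq:flat}
D(y^t,y)+D(y,y^t)=t\,(g(0)-g(t))\leq3t.
\end{equation}
It also follows that $u\cdot M(y^t)u\leq1$ on a subset of $[10,20]$ of measure at least $7$. Since $|u|^2=2$ and $\theta$ is decreasing on $(0,1]$, inequality~\eqref{eq:jensen} gives
\begin{equation}\label{eq:degenerate}
\int_{10}^{20}(\kappa_i+\kappa_j)(y^t)\,dt\geq7\,\theta(1/2)\geq1.
\end{equation}

\emph{Step 4: the weight of the moved pair.} We claim that
\begin{equation}\label{eq:weight}
\forall t\in[10,20],\qquad w^Q_{ij}(y^t)\geq\frac1{8B_Q(y)}.
\end{equation}
There are three points to check.

(a) \emph{The particles $i$ and $j$ belong to $\mathcal Z_Q(y^t)$.} Since $i$ is regular, \eqref{eq:stab} and~\eqref{eq:flat} give $|S_i(y^t)-S_i(y)|\leq6d+30$. In particular, $\dist(S_i(y^t),Q)\leq K$. For $|h|\leq1$, the point $y^t+h^{(i)}$ is the midpoint of $y^{2t}$ and $y+2h^{(i)}$. By convexity, $D(y^t+h^{(i)},y)\leq60+6d$. Hence
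\[
D(y^t+h^{(i)},y^t)=D(y^t+h^{(i)},y)-D(y^t,y)-(S_i(y^t)-S_i(y))\cdot h\leq K.
\]
The same argument applies to $j$.

(b) \emph{Both $n_i(y^t)$ and $n_j(y^t)$ are at most $2+b_Q$.} Let $l\neq i,j$ lie in the cell containing $y_i+te$. Lift it so that $y_l=y_i+te+z$ with $|z|\leq1$. Suppose that $l$ is regular. Then~\eqref{eq:regular} gives $S_j(y)-S_l(y)=-te+z'$ with $|z'|\leq5$. Consequently
\[
S_{jl}(y)\cdot y_{jl}=(-te+z')\cdot\left((r-t)e-z\right)\leq-(t-5)(r-t)+t+5<0,
\]
which contradicts~\eqref{eq:mono}. So $l$ is exceptional. As $\|y_{il}\|\leq21$, it is counted in $b_Q$. The case of $j$ is symmetric.

(c) \emph{We have $N_Q(y^t)\leq2+b_Q+2\sum_{Q'\sim Q}k_{Q'}$.} Let $l\in\mathcal Z_Q(y^t)$. Applying~\eqref{eq:stab} with base point $y^t$, together with~\eqref{eq:flat}, we find $|S_l(y)-S_l(y^t)|\leq K+60$. Hence $\dist(S_l(y),Q)\leq3K$. So either $l$ is exceptional and is counted in $b_Q$, or $l\in\mathcal G_{Q'}$ for some $Q'\sim Q$. Remove from $\mathcal Z_Q(y^t)$ the particles $i$ and $j$, the exceptional particles, and the matched members of these sets $\mathcal G_{Q'}$. The remaining particles have not moved, and they occupy at most $K'$ cells by the choice of $K'$.

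Since $k_Q\geq1$, these three facts prove~\eqref{eq:weight}. Combining it with~\eqref{eq:many} and~\eqref{eq:degenerate}, we arrive at
\begin{equation}\label{eq:pointwise}
\frac{k_Q^2}{B_Q}(y)\leq8\sum_{(i,j)\in\mathcal P_Q(y)}\int_{10}^{20}F^Q_{ij}(y^t)\,dt.
\end{equation}
Here $y^t$ depends on $(i,j)$, and the left side is read as $0$ when $k_Q=0$.

\emph{Step 5: change of variables.} Fix $Q$, $i$, $j$ and $t\in[10,20]$. Parametrize the configurations with $(i,j)\in\mathcal P_Q(y)$ by $y_i\in\T$, the lifted vector $x=re\in\R^d$, and the other positions. The map $y\mapsto y^t$ becomes
\[
(y_i,x)\mapsto\left(y_i+t\frac x{|x|},\ x-2t\frac x{|x|}\right).
\]
On $\{|x|>100\}$, it is injective with Jacobian $(1-2t/|x|)^{d-1}\geq2^{-d}$. By Lemma~\ref{lem:global}, both $x$ and its image lie in $[-3L,3L]^d$, which covers $\T$ at most $7^d$ times. Finally, the densities of $\pi$ at $y$ and $y^t$ differ by at most a factor $\rme^2$. Thus
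\[
\int\mathbf 1_{\{(i,j)\in\mathcal P_Q(y)\}}\,F^Q_{ij}(y^t)\,\pi(dy)\leq C\int F^Q_{ij}\,d\pi.
\]
With~\eqref{eq:pointwise} and~\eqref{eq:budget}, this gives $\int\sum_Qk_Q^2/B_Q\,d\pi\leq CJ$.

Let $X=\int\sum_Qk_Q\,d\pi$, which is finite. By the Cauchy--Schwarz inequality, \eqref{eq:B} and Lemma~\ref{lem:exc},
\[
X^2\leq\left(\int\sum_Q\frac{k_Q^2}{B_Q}\,d\pi\right)\left(\int\sum_QB_Q\,d\pi\right)\leq CJ(J+X).
\]
Hence $X\leq CJ$. The lemma now follows from~\eqref{eq:cover} and Lemma~\ref{lem:exc}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:end}

We first bound the remainder $R$ from below. By~\eqref{eq:support} and~\eqref{eq:force},
\[
R(q',q)\geq\beta\sum_{i<j}a_{ij}(q)\,R_V(q'_{ij},q_{ij}),\qquad R_V(x',x)=V(x')-V(x)-\nabla V(x)\cdot(x'-x).
\]
Assumption~\ref{ass:V} gives $R_V(x',x)\geq-C\Phi(|x'-x|)$ for all $x,x'$, and $R_V(x',x)\geq0$ when $\|x\|\geq1$. Hence
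\begin{equation}\label{eq:R1}
R(S(y),y)\geq-C\beta\,\mathscr N(y).
\end{equation}

For $R(y,S(y))$, the same two bounds handle all pairs except those with $\|y_{ij}\|>R_0$ and $\|S_{ij}\|\leq1$. For such a pair, choose the lift with $|S_{ij}|\leq1$. Since $V$ is repulsive, $\nabla V(S_{ij})$ is a nonpositive multiple of $S_{ij}$. By~\eqref{eq:mono},
\begin{equation}\label{eq:sign}
-\nabla V(S_{ij})\cdot y_{ij}\geq0.
\end{equation}
Thus $R_V(y_{ij},S_{ij})\geq-V(S_{ij})+\nabla V(S_{ij})\cdot S_{ij}\geq-2$, however large $|y_{ij}|$ is. It follows that
\begin{equation}\label{eq:R2}
R(y,S(y))\geq-C\beta\left(\mathscr N(y)+\mathscr F(y)\right).
\end{equation}
By~\eqref{eq:R1}, \eqref{eq:R2} and Lemmas~\ref{lem:near} and~\ref{lem:far}, we can fix $\beta_0>0$, depending only on $d$, such that for $\beta\leq\beta_0$,
\begin{equation}\label{eq:absorb}
\int R(S(y),y)\,\pi(dy)\geq-\frac J4,\qquad\int R(y,S(y))\,\pi(dy)\geq-\frac J4.
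\end{equation}

The change of variables formula $\rho(S(y))\det M(y)=\pi(y)$ gives
\begin{equation}\label{eq:MA}
\Ent(\rho\,|\,\pi)=\int\left[U(S(y))-U(y)-\log\det M(y)\right]\pi(dy).
\end{equation}
An integration by parts shows that $\int\nabla U\cdot\xi\,d\pi=\int\tr(M-I)\,d\pi$. Therefore
\[
\Ent(\rho\,|\,\pi)=J+\int R(S(y),y)\,\pi(dy)\geq\frac J2.
\]
Since $\int|\zeta|^2d\rho=\int|\xi|^2d\pi$, part~(i) follows from Lemma~\ref{lem:global}.

Finally, at $q=S(y)$ we have $\zeta(q)=\xi(y)$ and $\nabla T(q)=M(y)^{-1}$. So~\eqref{eq:MA} and~\eqref{eq:absorb} yield
\begin{align*}
\int\left(\log\det\nabla T+\nabla U\cdot\zeta\right)d\rho&=\Ent(\rho\,|\,\pi)+\int R(y,S(y))\,\pi(dy)\\
&\geq\Ent(\rho\,|\,\pi)-\frac J4\geq\frac12\Ent(\rho\,|\,\pi).
\end{align*}
This is part~(ii).\qed

\end{document}
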